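\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\opsi{\overline{\psi}}
\newcommand\Mop{\mathscr{M}}

\begin{document}

\title[Rationality of Langlands-Shahidi $L$-functions by counting dimensions]{Rationality of Langlands-Shahidi $L$-functions \\ over function fields by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lomel\'i's theorem that every Langlands-Shahidi $L$-function over a global function field is rational. No continuation of Eisenstein series is assumed. The rationality we need is obtained by counting linear relations among pseudo-Eisenstein series. The proof uses no analytic theory of Whittaker functionals at ramified places, and it treats all quasi-split groups and all characteristics at once.
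\end{abstract}

\maketitle

\section*{Introduction}

Let $\bf M$ be a maximal Levi subgroup of a quasi-split reductive group over a function field with $q$ constants, and let $\pi$ be a globally generic cuspidal representation of $\bf M$. The Langlands-Shahidi method attaches to $\pi$ a finite list of $L$-functions $L(s,\pi,r_i)$ \cite{Sh1990, LoLS}. Lomel\'i proved that each of them is a rational function of $q^{-s}$ \cite[Theorem~1.2]{Lo}. We give a simpler proof of that theorem, in the same generality (Theorem~\ref{main}). The later theorems of \cite{Lo}, on highly ramified twists and on holomorphy for the classical groups, are separate statements and are not reproved here.

The proof in \cite{Lo} has three ingredients besides the Casselman-Shalika formula. The first is the rationality of Eisenstein series, due to Harder \cite{Ha} and quoted in general from Chapter~IV of \cite{MW}. The second is the polynomial dependence of the local Whittaker functionals on $q^{\pm s}$, which occupies \S~2 of \cite{Lo}. The third is Shahidi's induction, which separates the $r_i$. For the first ingredient one can now use the softer proof of Bernstein and Lapid \cite{BL}. They characterize an Eisenstein series as the unique solution of a linear system and apply a continuation principle. Alternatively, rationality of the $L$-functions follows from V.~Lafforgue's parametrization \cite{La} and Grothendieck's trace formula, which lie much deeper.

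We replace the first ingredient by a dimension count, given in \S~\ref{count}. Up to an error of bounded dimension, a function on the automorphic quotient is determined by its constant terms at non-negative height. So the pseudo-Eisenstein series whose data have height between $-n$ and $n$ span a space of only about half the dimension of the data. Every linear relation among them makes a generating series terminate, and there are enough relations to clear all denominators. Neither spectral theory, Hecke operators, a uniqueness theorem nor a continuation principle is involved.

The $L$-functions are treated in \S~\ref{Lfunctions}. The second ingredient is not needed: by the familiar device of taking a section with small support in the open cell, the ramified places contribute a constant. For the third we give a short argument without cases (Lemma~\ref{induction}). The induction is Shahidi's \cite{Sh1988, Sh1990}, and the use of an endoscopic group having $\bf M$ as a Levi subgroup goes back to Arthur \cite{Ar}; see \cite[\S~4]{Sh2002}. We adjoin an induced torus, which absorbs the failure of the Galois action to preserve a pinning.

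The Fourier coefficient computation in \S~\ref{generic} is also Shahidi's. The constant term formula in \S~\ref{pseudo} is Langlands', written in the operator form used by Drinfeld and Wang \cite{DW}. The picture of a bounded core with translation along the cusps is that of Lax and Phillips \cite{LP}. Apart from the structure theory of reductive groups and class field theory, we quote only reduction theory, convergence in a right half plane, uniqueness of local Whittaker models and the Casselman-Shalika formula.

\section{From Eisenstein series to $L$-functions}\label{Lfunctions}

\subsection{Notation}
Throughout, $k$ is a global function field, $\mathbb{F}_q$ is its constant field and $\A$ is its ad\`ele ring. The group $\bf G$ is connected, reductive and quasi-split over $k$, with Borel subgroup ${\bf B} = {\bf T}{\bf U}$ and maximal split central torus ${\bf A}_{\bf G}$. For a $k$-group $\bf H$ and a finite set of places $S$, put $H_v = {\bf H}(k_v)$ and $H_S = \prod_{v \in S} H_v$.

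Choose a maximal compact subgroup $\mathcal{K} = \prod_v \mathcal{K}_v$ of ${\bf G}(\A)$ in good position \cite[I.1.4]{MW}. For a standard parabolic subgroup ${\bf Q} = {\bf M}_{\bf Q}{\bf N}_{\bf Q}$, let $2\rho_{\bf Q}$ be the determinant of the adjoint action of ${\bf M}_{\bf Q}$ on ${\rm Lie}\,{\bf N}_{\bf Q}$. The Iwasawa decomposition defines the \emph{height} $h_{\bf Q} : {\bf G}(\A) \to \Z$ by
\[
   q^{h_{\bf Q}(nm\kappa)} = \left| (2\rho_{\bf Q})(m) \right|, \qquad
   n \in {\bf N}_{\bf Q}(\A), \ m \in {\bf M}_{\bf Q}(\A), \ \kappa \in \mathcal{K}.
\]

Fix a standard maximal parabolic subgroup ${\bf P} = {\bf M}{\bf N}$, with opposite $\overline{\bf P} = {\bf M}\overline{\bf N}$. The absolute simple roots $\alpha$ outside $\bf M$ form one Galois orbit. Hence the positive integer $e = \langle 2\rho_{\bf P}, \alpha^\vee \rangle$ is the same for all of them. Put $\tilde{\alpha} = 2\rho_{\bf P}/e$. Finally, $\pi = \otimes' \pi_v$ is a cuspidal automorphic representation of ${\bf M}(\A)$, unitary as in \cite{Lo}, with central character $\omega$.

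\subsection{Eisenstein series}\label{ES}
Let $K$ be an open subgroup of $\mathcal{K}$. Let $\Phi$ be a function on ${\bf M}(k){\bf N}(\A) \backslash {\bf G}(\A) / K$ such that $m \mapsto q^{-h_{\bf P}(m)/2}\Phi(m\kappa)$ lies in the space of $\pi$ for each $\kappa \in \mathcal{K}$. Set
\[
   \Phi_s = q^{s h_{\bf P}/e}\,\Phi, \qquad
   E(s,\Phi,g) = \sum_{\gamma \in {\bf P}(k) \backslash {\bf G}(k)} \Phi_s(\gamma g).
\]
The sum converges absolutely for $\Re(s) \gg 0$ \cite[II.1.5]{MW}. We prove the following form of Harder's theorem in \S~\ref{count}, independently of the rest of this section.

\begin{theorem}\label{ESrational}
For each $g \in {\bf G}(\A)$, the series $E(s,\Phi,g)$ agrees for $\Re(s) \gg 0$ with a rational function of $q^{-s/e}$.
\end{theorem}

\subsection{$L$-groups and $L$-functions}
Let $\Gamma$ be the Galois group of a finite Galois extension of $k$ that splits $\bf G$. It acts on the dual group $\widehat{G} \supset \widehat{M} \supset \widehat{T}$, preserving a pinning. The \emph{level} of a root $\beta$ of $\widehat{G}$ is the integer $\langle \tilde{\alpha}, \beta \rangle$. It is the sum of the coefficients in $\beta$ of the simple roots outside $\widehat{M}$.

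For $i \geq 1$, let $r_i$ be the representation of ${}^LM = \widehat{M} \rtimes \Gamma$ on the sum of the root spaces of level $i$. The non-zero ones, $r_1, \ldots, r_{m_r}$, are the irreducible constituents of the adjoint action on ${}^L\mathfrak{n}$ \cite[\S~4]{Sh1988}. At an unramified place, $\pi_v$ has a Satake parameter $x_v \rtimes \sigma_v$, where $\sigma_v$ is a Frobenius element, and
\[
   L(s,\pi_v,r_i) = \det\left( 1 - r_i(x_v \rtimes \sigma_v)\, q_v^{-s} \right)^{-1}, \qquad q_v = q^{\deg v}.
\]
We normalize Satake parameters so that twisting $\pi_v$ by $q^{z h_{\bf P}/e}$ changes $s$ to $s + iz$ in this factor. The opposite convention only exchanges $\pi$ with its contragredient.

Let $S$ be a finite set of places containing the ramified ones. The product $L^S(s,\pi,r_i)$ over $v \notin S$ converges absolutely for $\Re(s) \gg 0$ \cite[Theorem~13.2]{Bo}. The factors at $v \in S$ are by construction non-zero rational functions of $q_v^{-s}$ \cite{LoLS}, and we use nothing else about them. The completed function $L(s,\pi,r_i)$ is the product over all places. Thus we may enlarge $S$ at will in any question of rationality.

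\subsection{A Fourier coefficient}\label{generic}
Put ${\bf U}_{\bf M} = {\bf U} \cap {\bf M}$. That $\pi$ is \emph{globally generic} means that
\[
   W_\varphi(m) = \int_{{\bf U}_{\bf M}(k) \backslash {\bf U}_{\bf M}(\A)} \varphi(um)\, \opsi(u) \, du
\]
is not identically zero, for some $\varphi$ in the space of $\pi$ and some non-degenerate character $\psi$ of ${\bf U}_{\bf M}(k) \backslash {\bf U}_{\bf M}(\A)$.

\begin{proposition}\label{product}
If $\pi$ is globally generic, then $\prod_{j \geq 1} L^S(1+js,\pi,r_j)$ is a rational function of $q^{-s}$.
\end{proposition}

\begin{proof}
Translate $\varphi$ so that $W_\varphi(1) \neq 0$. The group ${\bf U}' = {\bf U}_{\bf M}\overline{\bf N}$ is the unipotent radical of a Borel subgroup ${\bf B}' \subset \overline{\bf P}$. Extend $\psi$ to a non-degenerate character of ${\bf U}'(k) \backslash {\bf U}'(\A)$. Take $S$ so large that, for $v \notin S$, the group $\mathcal{K}_v$ is hyperspecial, $\psi_v$ is unramified and $\mathcal{K}_v \cap M_v$ fixes $\varphi$.

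Choose an open subgroup $J \subset \prod_{v \in S} \mathcal{K}_v$ with an Iwahori factorization
\[
   J = (J \cap N_S)(J \cap M_S)(J \cap \overline{N}_S),
\]
so small that $J \cap M_S$ fixes $\varphi$ and $\psi$ is trivial on $J \cap \overline{N}_S$. Put $K = J \prod_{v \notin S} \mathcal{K}_v$. Let $\Phi$ vanish outside ${\bf P}(\A)K$, and let $\Phi(nm\kappa) = q^{h_{\bf P}(m)/2}\varphi(m)$ for $\kappa \in K$. The Fourier coefficient
\[
   E_\psi(s) = \int_{{\bf U}'(k) \backslash {\bf U}'(\A)} E(s,\Phi,u)\, \opsi(u) \, du
\]
is a fixed finite linear combination of values of $E(s,\Phi,\cdot)$, because the domain is compact and $E$ is right $K$-invariant. By Theorem~\ref{ESrational}, it is rational in $q^{-s/e}$.

For $\Re(s) \gg 0$, unfold the integral along the Bruhat cells ${\bf P}(k) w {\bf U}'(k)$. If $w^{-1}{\bf N}w$ contains a simple root subgroup of ${\bf B}'$, the cell contributes zero, since $\Phi_s$ is left ${\bf N}(\A)$-invariant and $\psi$ is non-degenerate. Otherwise $w^{-1}\overline{\bf P}w \supset {\bf B}'$, which forces $w \in {\bf M}(k)$. Therefore
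\[
   E_\psi(s) = \int_{\overline{\bf N}(\A)} W_s(\bar{n})\, \opsi(\bar{n}) \, d\bar{n},
\]
where $W_s$ vanishes outside ${\bf P}(\A)K$ and $W_s(nm\kappa) = q^{(1/2 + s/e)h_{\bf P}(m)}\, W_\varphi(m)$ for $\kappa \in K$.

By uniqueness of local Whittaker models, $W_\varphi(m) = W_\varphi(m_S) \prod_{v \notin S} W_v(m_v)$, where $W_v$ is the spherical Whittaker function of $\pi_v$ with $W_v(1) = 1$. So the integral factors. Since $\overline{N}_S \cap P_S J = J \cap \overline{N}_S$, the places in $S$ contribute the non-zero constant ${\rm vol}(J \cap \overline{N}_S)\, W_\varphi(1)$.

For $v \notin S$, put $W_{v,s}(nm\kappa) = q^{(1/2 + s/e)h_{\bf P}(m)}\, W_v(m)$ for $\kappa \in \mathcal{K}_v$, and give $\overline{N}_v \cap \mathcal{K}_v$ volume one. The Casselman-Shalika formula \cite[Theorem~5.4]{CS}, in the form given in \cite[\S~7.1]{Sh2010}, states that
\[
   \int_{\overline{N}_v} W_{v,s}(\bar{n})\, \opsi_v(\bar{n}) \, d\bar{n} = \prod_{j \geq 1} L(1+js,\pi_v,r_j)^{-1}.
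\]
Hence $\prod_j L^S(1+js,\pi,r_j)$ is a non-zero constant times $E_\psi(s)^{-1}$, and is rational in $t = q^{-s/e}$. It is also a power series in $t^e$, so it is unchanged when $t$ is multiplied by an $e$-th root of unity. It is therefore rational in $t^e = q^{-s}$.
\end{proof}

\subsection{Separating the $L$-functions}

\begin{lemma}\label{induction}
Let $1 \leq i \leq m_r$. There are a $k$-torus $\bf D$, a finite order character $\eta$ of ${\bf D}(k) \backslash {\bf D}(\A)$, and a quasi-split $k$-group $\bf H$ with maximal Levi subgroup ${\bf M} \times {\bf D}$, such that
\[
   L(s,\pi_v \otimes \eta_v, r_j^{\bf H}) = L(s,\pi_v,r_{ij})
\]
for all $j \geq 1$ and almost all $v$. Here the $r_j^{\bf H}$ are the representations attached to the pair $({\bf H}, {\bf M} \times {\bf D})$.
\end{lemma}

\begin{proof}
Evaluate the cocharacter $2\rho_{\bf P}$ of $\widehat{T}$ at a root of unity of order $ei$, and let $\widehat{G}_i$ be the connected centralizer of the result. This is a $\Gamma$-stable reductive subgroup of $\widehat{G}$, whose roots are those of level divisible by $i$. For the induced positive system, $\widehat{M}$ is a standard Levi subgroup of $\widehat{G}_i$.

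Let $O$ be the set of simple roots of $\widehat{G}_i$ outside $\widehat{M}$. Consider the rational span of the roots of $\widehat{G}$ modulo that of the roots of $\widehat{M}$. Its $\Gamma$-invariants form a line, because $\bf M$ is maximal. The sums over the $\Gamma$-orbits in $O$ are linearly independent invariants, so $O$ is a single orbit. Its elements thus have a common level. This level is a multiple of $i$ and divides the level of every root of $\widehat{G}_i$, so it equals $i$.

Complete the pinning of $\widehat{M}$ to one of $\widehat{G}_i$ by choosing root vectors $X_\beta$, $\beta \in O$. The torus $\widehat{D} = (\C^\times)^O$ acts on $\widehat{G}_i$, fixing $\widehat{M}$ pointwise and multiplying $X_\beta$ by the coordinate indexed by $\beta$. Let $\Gamma$ act on $\widehat{D}$ by permuting the coordinates. The action of $\sigma \in \Gamma$ on $\widehat{G}_i$ factors uniquely as $c_\sigma \circ \sigma^*$, where $c_\sigma \in \widehat{D}$ and $\sigma^*$ preserves the pinning. By uniqueness, $\sigma \mapsto \sigma^*$ is an action and $\sigma \mapsto c_\sigma$ is a $1$-cocycle.

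Let $\Gamma$ act on the connected reductive group $\widehat{H} = \widehat{G}_i \rtimes \widehat{D}$, through $\sigma^*$ on the first factor and by permutations on the second. This preserves a pinning, so $\widehat{H}$ is dual to a quasi-split $k$-group $\bf H$. The subgroup $\widehat{M} \times \widehat{D}$ is dual to a Levi subgroup ${\bf M} \times {\bf D}$, which is maximal since $O$ is one orbit. Here ${\bf D} = {\rm Res}_{k'/k}\,\mathbb{G}_m$, where $k'$ is the fixed field of the stabilizer of some $\beta \in O$. By Shapiro's lemma and class field theory, the cocycle $c$ is the parameter of a finite order character $\eta$ of ${\bf D}(k) \backslash {\bf D}(\A)$.

For almost all $v$, the Satake parameter of $\pi_v \otimes \eta_v$ is $(x_v, c_{\sigma_v}) \rtimes \sigma_v$. It acts on ${\rm Lie}\,\widehat{G}_i$ by
\[
   {\rm Ad}(x_v) \circ c_{\sigma_v} \circ \sigma_v^* = {\rm Ad}(x_v) \circ \sigma_v,
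\]
exactly as the Satake parameter of $\pi_v$ does. The roots of level $j$ for $\bf H$ are the roots of level $ij$ for $\bf G$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $\pi$ be a globally generic cuspidal automorphic representation of ${\bf M}(\A)$, and let $1 \leq i \leq m_r$. The Euler product $L(s,\pi,r_i)$ is absolutely convergent in a right half plane, and it extends to a rational function of $q^{-s}$.
\end{theorem}

\begin{proof}
Convergence was recalled above. With the notation of Lemma~\ref{induction}, the representation $\pi \otimes \eta$ is unitary, cuspidal and globally generic. Proposition~\ref{product}, applied to $\bf H$, shows for large $S$ that
\[
   L^S(1+s,\pi,r_i) \prod_{j \geq 2} L^S(1+js,\pi,r_{ij})
\]
is rational in $q^{-s}$. The factors with $j \geq 2$ equal $1$ when $ij > m_r$, and the others are non-zero rational functions by descending induction on $i$. Hence $L^S(s,\pi,r_i)$ is rational, and so is $L(s,\pi,r_i)$.
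\end{proof}

\section{On the rationality of Eisenstein series}\label{count}

It remains to prove Theorem~\ref{ESrational}. Fix $K$ as in \S~\ref{ES}. All functions on ${\bf G}(\A)$ in this section are right $K$-invariant and transform under ${\bf A}_{\bf G}(\A)$ by the unitary character $\omega$. Compactness of supports is understood modulo ${\bf A}_{\bf G}(\A)$.

Put $X = {\bf G}(k) \backslash {\bf G}(\A)$ and $Y_{\bf Q} = {\bf M}_{\bf Q}(k){\bf N}_{\bf Q}(\A) \backslash {\bf G}(\A)$. The constant term $\phi_{\bf Q}$ of a function $\phi$ on $X$ is the function on $Y_{\bf Q}$ obtained by averaging over ${\bf N}_{\bf Q}(k) \backslash {\bf N}_{\bf Q}(\A)$, which is given volume one. A function on $Y_{\bf Q}$ is \emph{cuspidal} if its constant terms along all smaller parabolic subgroups vanish.

\subsection{Facts from reduction theory}
For a simple $k$-root $\alpha$ and $g = ut\kappa \in {\bf U}(\A){\bf T}(\A)\mathcal{K}$, write $H_\alpha(g) = \log_q |\alpha(t)|$. Let ${\bf Q}_\alpha$ be the standard maximal parabolic subgroup whose Levi omits $\alpha$. We use three standard facts.

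\begin{itemize}
\item[(R1)] If $\Omega \subset {\bf G}(\A)$ is compact, then $h_{\bf Q}$ is bounded above on ${\bf G}(k)\Omega$.

\item[(R2)] There is a Siegel set $\mathfrak{S}$ mapping onto $X$ on which every $H_\alpha$ is bounded below. A subset of $\mathfrak{S}$ on which every $H_\alpha$ is also bounded above has relatively compact image in ${\bf A}_{\bf G}(\A) \backslash X$. There is a constant $c_K$ such that $\phi(g) = \phi_{{\bf Q}_\alpha}(g)$ for every function $\phi$ on $X/K$ and every $g \in \mathfrak{S}$ with $H_\alpha(g) > c_K$ \cite[I.2.1, I.2.7]{MW}.

\item[(R3)] The cuspidal functions of a fixed level on ${\bf M}_{\bf Q}(k) \backslash {\bf M}_{\bf Q}(\A)$ are all supported in one set that is compact modulo the center \cite{Ha}, \cite[I.2.9]{MW}.
\end{itemize}

Fact (R1) is the product formula. Indeed, let $x$ span the top exterior power of ${\rm Lie}\,{\bf N}_{\bf Q}$ inside the exterior algebra of ${\rm Lie}\,{\bf G}$. Up to bounded factors, $q^{-h_{\bf Q}(g)}$ is the adelic norm of $g^{-1}x$. Non-zero rational vectors have norm at least $1$, and elements of $\Omega$ change norms by bounded factors.

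\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] Let $\bf Q$ be maximal and let $n \in \Z$. The cuspidal functions on $Y_{\bf Q}$ supported at height $n$ have compact support and form a finite dimensional space.
\item[(ii)] Let $\mathcal{F}$ be the space of functions $\phi$ on $X$ such that, for every standard maximal $\bf Q$, the constant term $\phi_{\bf Q}$ vanishes wherever $h_{\bf Q} \geq 0$. Then $\mathcal{F}$ is finite dimensional.
\end{itemize}
\end{lemma}

\begin{proof}
A compact set meets finitely many $K$-orbits, so in each case it is enough to find a common compact support.

For (i), the split center of ${\bf M}_{\bf Q}/{\bf A}_{\bf G}$ has rank one. Hence the central elements of ${\bf M}_{\bf Q}(\A)$ with $|h_{\bf Q}|$ bounded form a compact set modulo rational central elements and ${\bf A}_{\bf G}(\A)$. Now apply (R3) to $m \mapsto f(m\kappa)$, for $f$ as in (i) and $\kappa$ running over the finite set $\mathcal{K}/K$.

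For (ii), the height $h_{{\bf Q}_\alpha}$ is a combination of the $H_\beta$ with non-negative coefficients, that of $H_\alpha$ being positive. So if $g \in \mathfrak{S}$ and $H_\alpha(g)$ is large enough, then $h_{{\bf Q}_\alpha}(g) \geq 0$, and $\phi(g) = \phi_{{\bf Q}_\alpha}(g) = 0$ for all $\phi \in \mathcal{F}$. By (R2), the rest of $\mathfrak{S}$ has relatively compact image.
\end{proof}

\subsection{Pseudo-Eisenstein series}\label{pseudo}
For a standard maximal $\bf Q$, let ${\bf Q}' = w_{\bf Q} \overline{\bf Q} w_{\bf Q}^{-1}$ be the standard conjugate of the opposite of $\bf Q$, where $w_{\bf Q} \in {\bf G}(k)$ normalizes $\bf T$. Note that ${\bf Q}'' = {\bf Q}$. From now on $\bf Q$ runs over the set $\{ {\bf P}, {\bf P}' \}$, which has one or two elements.

Let $Y$ be the disjoint union of the corresponding spaces $Y_{\bf Q}$, each with its own height. Let $V_n$ be the space of cuspidal functions on $Y$ supported at height $n$. It is finite dimensional by Lemma~\ref{finite}(i). Put
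\[
   V = \bigoplus_{n \in \Z} V_n \ \subset \ \widehat{V} = \prod_{n \in \Z} V_n .
\]
For $f \in V$, with restrictions $f^{\bf Q}$ to the $Y_{\bf Q}$, define
\[
   \theta f(g) = \sum_{\bf Q} \ \sum_{\gamma \in {\bf Q}(k) \backslash {\bf G}(k)} f^{\bf Q}(\gamma g),
   \qquad
   (\Mop f)^{{\bf Q}'}(g) = \int_{{\bf N}_{{\bf Q}'}(\A)} f^{\bf Q}(w_{\bf Q}^{-1} u g) \, du .
\]
Since $f$ has compact support, the sum is locally finite and $\theta f$ has compact support in $X$. The integral converges absolutely, being dominated by a constant term of the same sum formed with $|f|$.

Next we define a shift. Fix an id\`ele $y$ with $|y| > 1$, and put $a_{\bf Q} = \lambda_{\bf Q}(y)$, where $\lambda_{\bf Q}$ is the sum of the coroots of the absolute roots in ${\bf N}_{\bf Q}$. The cocharacter $\lambda_{\bf Q}$ is defined over $k$ and is central in ${\bf M}_{\bf Q}$. As $w_{\bf Q}$ carries the roots in ${\bf N}_{\bf Q}$ to the negatives of those in ${\bf N}_{{\bf Q}'}$, we have
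\[
   w_{\bf Q}\, a_{\bf Q}\, w_{\bf Q}^{-1} = a_{{\bf Q}'}^{-1},
   \qquad d := h_{\bf P}(a_{\bf P}) = h_{{\bf P}'}(a_{{\bf P}'}) > 0 .
\]
Define $\tau$ on $\widehat{V}$ by $(\tau f)^{\bf Q}(g) = q^{d/2} f^{\bf Q}(a_{\bf Q}^{-1} g)$. It maps $V_n$ isomorphically onto $V_{n+d}$.

\begin{lemma}\label{formal}
Let $f \in V$.
\begin{itemize}
\item[(i)] The constant terms of $\theta f$ along $\bf P$ and ${\bf P}'$ make up the function $f + \Mop f$ on $Y$. Those along all other proper standard parabolic subgroups vanish. The function $\Mop f$ lies in $\widehat{V}$ and vanishes at all sufficiently large heights.
\item[(ii)] We have $\theta f = 0$ if and only if $\Mop f = -f$.
\item[(iii)] We have $\Mop \tau f = \tau^{-1} \Mop f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is the usual Bruhat computation, cf.\ \cite[II.1.7]{MW}. Consider the constant term along a proper standard $\bf R$. The contribution of a cell ${\bf Q}(k) w^{-1} {\bf R}(k)$ factors through the constant term of $f^{\bf Q}$ along the parabolic subgroup ${\bf M}_{\bf Q} \cap w^{-1}{\bf R}w$ of ${\bf M}_{\bf Q}$. By cuspidality, it vanishes unless ${\bf M}_{\bf Q} \subset w^{-1}{\bf R}w$. Since $\bf Q$ is maximal, $w^{-1}{\bf R}w$ is then $\bf Q$ or $\overline{\bf Q}$. In the first case ${\bf R} = {\bf Q}$ and the contribution is $f^{\bf Q}$. In the second, ${\bf R} = {\bf Q}'$ and it is $(\Mop f)^{{\bf Q}'}$.

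By transitivity of constant terms, $f + \Mop f$ is cuspidal, so it lies in $\widehat{V}$. It vanishes at large heights by (R1), because $\theta f$ has compact support.

(ii) If $\theta f = 0$, then $f + \Mop f = 0$ by (i). Conversely, unfolding one factor gives
\[
   \int_{{\bf A}_{\bf G}(\A) \backslash X} |\theta f|^2 = \int_{{\bf A}_{\bf G}(\A) \backslash Y} f \cdot \overline{(f + \Mop f)} .
\]

(iii) Put $a' = a_{{\bf Q}'}$. Then $a_{\bf Q}^{-1} w_{\bf Q}^{-1} u = w_{\bf Q}^{-1} (a' u a'^{-1}) a'$, and conjugation by $a'$ multiplies $du$ by $q^d$. Hence $(\Mop \tau f)^{{\bf Q}'}(g) = q^{-d/2} (\Mop f)^{{\bf Q}'}(a'g)$.
\end{proof}

\subsection{Counting relations}
Let $Z \subset V$ be the kernel of $\theta$, and let $Z' = \sum_{j \in \Z} \tau^j Z$.

\begin{proposition}\label{codim}
The space $V/Z'$ is finite dimensional.
\end{proposition}

\begin{proof}
Put $V^\circ = V_0 \oplus \cdots \oplus V_{d-1}$ and $\ell = \dim V^\circ$. The space $V$ is the increasing union of the subspaces
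\[
   F_n = \bigoplus_{-n \leq j < n} \tau^j V^\circ, \qquad \dim F_n = 2n\ell .
\]
Choose an integer $b \geq 0$ such that all functions in $\Mop V^\circ$ vanish at heights $\geq bd$. Let $f \in F_n$. By Lemma~\ref{formal}(iii), the function $f + \Mop f$ vanishes at heights $\geq (n+b)d$. So its vanishing at all heights $\geq 0$ imposes at most $(n+b)\ell$ linear conditions on $f$. When these hold, $\theta f$ lies in $\mathcal{F}$ by Lemma~\ref{formal}(i), and at most $\dim \mathcal{F}$ further conditions give $\theta f = 0$. Thus
\begin{equation}\label{half}
   \dim (Z \cap F_n) \geq n\ell - C, \qquad C = b\ell + \dim \mathcal{F} .
\end{equation}

The operator $\delta = \tau - \tau^{-1}$ is injective on $V$, maps $F_n$ into $F_{n+1}$, and satisfies $\Mop \delta = -\delta \Mop$. Since $\Mop = -1$ on $Z$, we have $\Mop = +1$ on $\delta Z$, and so $Z \cap \delta Z = 0$. By \eqref{half},
\[
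   \dim (Z' \cap F_{n+1}) \geq 2 \dim (Z \cap F_n) \geq 2n\ell - 2C .
\]
Hence the image of $F_{n+1}$ in $V/Z'$ has dimension at most $2\ell + 2C$, for every $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{ESrational}}
Fix $g \in {\bf G}(\A)$. For $f \in V$, form the series
\[
   \mathcal{E}(f;z) = \sum_{j \in \Z} \theta(\tau^{-j} f)(g) \, z^j .
\]
By (R1), we have $\theta(\tau^j f)(g) = 0$ for $j \gg 0$. So $\mathcal{E}(f;z)$ lies in the field $\C(\!(z)\!)$ of formal Laurent series. Also, $\mathcal{E}(\tau f;z) = z\, \mathcal{E}(f;z)$.

Suppose $f \in Z$. The operator $\tau^j + \tau^{-j}$ commutes with $\Mop$, so it preserves $Z$ by Lemma~\ref{formal}(ii). Therefore
\[
   \theta(\tau^{-j} f)(g) = -\theta(\tau^j f)(g) = 0 \qquad \text{for } j \gg 0,
\]
and $\mathcal{E}(f;z)$ is a Laurent polynomial. The same then holds for every $f \in Z'$.

By Proposition~\ref{codim}, there is a non-zero polynomial $p$ with $p(\tau)V \subset Z'$. For every $f \in V$, the series $p(z)\,\mathcal{E}(f;z) = \mathcal{E}(p(\tau)f;z)$ is then a Laurent polynomial. Hence $\mathcal{E}(f;z)$ is the expansion at $z = 0$ of a rational function.

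Finally, let $\Phi^{(n)} \in V_n$ equal $\Phi$ on the points of $Y_{\bf P}$ of height $n$, and $0$ elsewhere on $Y$. With $t = q^{-s/e}$, we have $\Phi_s = \sum_n t^{-n} \Phi^{(n)}$. Left translation by $a_{\bf P}$ multiplies $\Phi$ by $q^{d/2}\omega(a_{\bf P})$, so $\Phi^{(n-jd)} = \omega(a_{\bf P})^{-j} \tau^{-j} \Phi^{(n)}$. For $\Re(s) \gg 0$, absolute convergence lets us group the terms of the Eisenstein series by height, and we obtain
\[
   E(s,\Phi,g) = \sum_{n=0}^{d-1} t^{-n} \, \mathcal{E}\!\left( \Phi^{(n)} ;\, \omega(a_{\bf P})^{-1} t^d \right).
\]
This is a rational function of $t$. Theorem~\ref{ESrational} is proved, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{Endoscopic $L$-functions and a combinatorial identity}, Canad. J. Math. \textbf{51} (1999), 1135--1148.

\bibitem{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024), 187--234; arXiv:1911.02342.

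\bibitem{Bo} A. Borel, \emph{Automorphic $L$-functions}, Proc. Sympos. Pure Math. \textbf{33}, part 2, Amer. Math. Soc., 1979, 27--61.

\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem{DW} V. Drinfeld and J. Wang, \emph{On a strange invariant bilinear form on the space of automorphic forms}, Selecta Math. \textbf{22} (2016), 1825--1880; arXiv:1503.04705.

\bibitem{Ha} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. \textbf{100} (1974), 249--306.

\bibitem{La} V. Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018), 719--891.

\bibitem{LP} P. Lax and R. Phillips, \emph{Scattering theory for automorphic functions}, Ann. of Math. Studies \textbf{87}, Princeton Univ. Press, 1976.

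\bibitem{Lo} L. A. Lomel\'i, \emph{On the rationality and holomorphy of Langlands-Shahidi $L$-functions over function fields}, arXiv:1505.06043.

\bibitem{LoLS} L. A. Lomel\'i, \emph{The Langlands-Shahidi method over function fields}, arXiv:1507.03625.

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem{Sh1988} F. Shahidi, \emph{On the Ramanujan conjecture and finiteness of poles for certain $L$-functions}, Ann. of Math. \textbf{127} (1988), 547--584.

\bibitem{Sh1990} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990), 273--330.

\bibitem{Sh2002} F. Shahidi, \emph{Automorphic $L$-functions and functoriality}, Proceedings of the ICM (Beijing, 2002), vol. II; arXiv:math/0304329.

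\bibitem{Sh2010} F. Shahidi, \emph{Eisenstein series and automorphic $L$-functions}, Amer. Math. Soc. Colloq. Publ. \textbf{58}, 2010.

\end{thebibliography}

\end{document}
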